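\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{{\mathbb E}}
\newcommand{\N}{{\mathbb N}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Fcal}{{\mathcal F}}
\newcommand{\Pcal}{{\mathcal P}}
\newcommand{\Adiv}{A_{\textnormal{div}}}
\newcommand{\du}{\,{\mathrm d}u}

\title{A short proof of the composite strong law and its\\
line-crossing inequality using Lindley's recursion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ruf, Larsson, Koolen, and Ramdas extended Ville's theorem to families of
probability measures. They then showed that, for any i.i.d.\ family that is
uniformly integrable after centering, one e-process tends to infinity along
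every sequence violating the strong law of large numbers. The difficult step is
a line-crossing inequality for random walks with only a first moment. We prove a
stronger inequality by taking the expectation of a single pathwise estimate,
which comes from Lindley's recursion for the maximum of the walk. The argument
does not decompose the increments, and it uses no martingale, maximal
inequality, or law of large numbers. The composite strong law follows in a few
lines. We include the composite Ville theorem with its original short proof, so
that all three results are proved here in full.
\end{abstract}

\section{Introduction}

Ville \cite{Ville} showed that the nullsets of coin tossing are exactly the
events on which a gambler with finite capital can become infinitely rich without
risking debt. Ruf, Larsson, Koolen, and Ramdas \cite{RLKR} carried this over to
an arbitrary family $\Pcal$ of probability measures. In their version an
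\emph{e-process} takes the place of the gambler's martingale, and the
\emph{inverse capital measure} $\nu$ takes the place of probability. Both notions
are recalled in Section~\ref{S_Ville}. Their paper culminates in a composite
strong law of large numbers (SLLN), which says that
\begin{quote}
if the observations are i.i.d.\ under each $\P\in\Pcal$, and are uniformly
integrable over $\Pcal$ once centered, then there is an e-process for $\Pcal$
that tends to infinity whenever the sample averages fail to converge.
\end{quote}

Three theorems make up this result: the composite Ville theorem, an $L^1$-type
line-crossing inequality, and the SLLN itself
\cite[Theorems~3.1, 4.1, and~4.3]{RLKR}. The first has a proof of a few lines,
and nearly all the work lies in the second. There, each increment is split into
three pieces, using one fixed and one time-dependent truncation level. The first
piece is handled by the Dubins--Savage inequality \cite{DS}, the second by
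summation by parts and Kolmogorov's maximal inequality, and the third by a union
bound.

We briefly review the other available routes. As noted in \cite{RLKR}, the
composite SLLN can also be deduced from Chung's uniform strong law \cite{Chung},
which moves the difficulty into that theorem; see \cite{WLR} for extensions of
Chung's result. Ruf and Waudby-Smith \cite{RW} give nonasymptotic versions of
these laws, and their short proof of the $L^1$ version takes the line-crossing
inequality of \cite{RLKR} as its input. One can also reach Chung's law by
recognizing the sample averages as a reverse martingale, applying Doob's maximal
inequality, and then proving a uniform $L^1$ weak law by truncation. Finally,
the ordinary SLLN has several very short proofs, such as those of Curien
\cite{Curien}, Fitzsimmons \cite{Fitz}, and Diskin and Kireeva \cite{DK}. These
concern one distribution at a time, whereas the composite law needs a bound that
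is uniform over $\Pcal$.

\paragraph{Our contributions.}
We obtain the required bound from one step of the walk. Let $M$ be the maximum
of a centered random walk with a drift $\varepsilon$ subtracted, and let $M'$ be
the same quantity with the first increment $X_1$ deleted. Then $M$ and $M'$ have
the same law, and $M+\varepsilon\le M'+X_1$ whenever $M>0$. We apply to this
inequality a function that is quadratic up to the level of interest and linear
beyond it, and take expectations. This replaces the entire three-piece argument.

The relation between $M$ and $M'$ is Lindley's recursion \cite{Lindley}, and the
idea of applying a function to it and cancelling equal expectations is
classical. Kingman \cite{Kingman} used a quadratic function to bound the mean
waiting time in a queue. Garsia \cite{Garsia} used a linear one to prove the
maximal ergodic theorem; see Steele \cite{Steele} and Fitzsimmons \cite{Fitz}
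for the use of this recursion in proving the ordinary SLLN. Neither choice is
enough here by itself: the first needs a variance, and the second gives a bound
that does not decay as the line is raised. Our function joins the two, and is a
one-sided form of Huber's loss \cite{Huber}. We have not seen the resulting
inequality elsewhere, although variants may exist in the queueing literature.

In summary, this note contains the following.
\begin{itemize}
\item A one-step proof of a line-crossing inequality that implies the one in
\cite{RLKR}, with a lower line and smaller constants (Theorem~\ref{T_line}).
\item A direct derivation of the composite SLLN under the same hypotheses as in
\cite{RLKR}, with an explicit e-process (Theorem~\ref{T_SLLN}).
\item The composite Ville theorem, for sets of zero and of positive measure
(Theorem~\ref{T_Ville}). Here the argument is that of \cite{RLKR}, with the two
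cases merged, and we do not claim to have simplified it.
\end{itemize}
No proof below relies on a cited result.

\section{The inverse capital measure and the composite Ville theorem}
\label{S_Ville}

Fix a filtered measurable space $(\Omega,\Fcal,(\Fcal_t)_{t\in\N_0})$ and a
nonempty family $\Pcal$ of probability measures on $\Fcal$. Stopping times may
be infinite. The \emph{inverse capital measure} of an arbitrary set
$A\subseteq\Omega$ is
\[
\nu(A)=\inf\Big\{\sup_{\P\in\Pcal}\P(\tau<\infty)\colon
\tau\text{ is a stopping time with }A\subseteq\{\tau<\infty\}\Big\}.
\]
An \emph{e-process} for $\Pcal$ is a nonnegative adapted process
$(E_t)_{t\in\N_0}$ with $\E_\P[E_\tau]\le1$ for all $\P\in\Pcal$ and all
stopping times $\tau$, where $E_\infty=\limsup_{t\to\infty}E_t$.

Every e-process that we construct has the same form. Let $\tau_n$, $n\in\N$, be
stopping times, and let $w_n\in[0,\infty)$ satisfy
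$\sum_n w_n\P(\tau_n<\infty)\le1$ for all $\P\in\Pcal$. Then
\begin{equation}\label{eq_count}
E_t=\sum_{n=1}^t w_n\bm1_{\{\tau_n\le t\}}
\quad\text{increases to}\quad
E_\infty=\sum_{n=1}^\infty w_n\bm1_{\{\tau_n<\infty\}}.
\end{equation}
This process is adapted, and it is an e-process because
$\E_\P[E_\tau]\le\E_\P[E_\infty]\le1$.

The next statement combines Theorem~3.1 of \cite{RLKR} with its counterpart for
sets of positive measure in Section~3.3 of that paper. We use the conventions
$\infty\cdot0=0$ and $1/\infty=0$.

\begin{theorem}\label{T_Ville}
Let $A\subseteq\Omega$ and $c\in(0,\infty]$.
\begin{enumerate}
\item[(i)] If $c\,\nu(A)<1$, then some e-process satisfies
$\lim_{t\to\infty}E_t=c$ on $A$.
\item[(ii)] If some e-process satisfies $\sup_tE_t\ge c$ on $A$, then
$\nu(A)\le1/c$.
\end{enumerate}
In particular, $\nu(A)=0$ if and only if some e-process tends to infinity on $A$.
\end{theorem}

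\begin{proof}
(i): Use \eqref{eq_count} with stopping times that are finite on $A$. If
$c<\infty$, take a single term, with $w_1=c$ and
$\sup_{\P}\P(\tau_1<\infty)\le1/c$. If $c=\infty$, so that $\nu(A)=0$, take
$w_n=1$ and $\sup_{\P}\P(\tau_n<\infty)\le2^{-n}$ for every $n$.

(ii): For $a\in(0,c)$, the stopping time $\tau=\inf\{t\colon E_t\ge a\}$ is
finite on $A$, and $a\,\P(\tau<\infty)\le\E_\P[E_\tau]\le1$ for all
$\P\in\Pcal$. Hence $\nu(A)\le1/a$. Now let $a\uparrow c$.
\end{proof}

\section{Line crossing and the composite SLLN}

Throughout this section $(X_t)_{t\in\N}$ is a real-valued process. We write
$S_0=0$, $S_t=X_1+\dots+X_t$, and $\overline X_t=S_t/t$.

\subsection{A one-step proof of an $L^1$ line-crossing inequality}

\begin{theorem}\label{T_line}
Let $(X_t)_{t\in\N}$ be i.i.d., integrable, and centered, and put
$r(K)=\E[|X_1|\bm1_{\{|X_1|>K\}}]$. For all $\varepsilon,\gamma>0$ and $K\ge0$,
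\begin{equation}\label{eq_line}
\P\left(\sup_{t\in\N}\frac{|S_t|}{\gamma+t}>\varepsilon\right)
\le\E\left[\frac{X_1^2}{\gamma\varepsilon^2}\wedge\frac{2|X_1|}{\varepsilon}\right]
\le\frac{K^2}{\gamma\varepsilon^2}+\frac{2}{\varepsilon}\,r(K).
\end{equation}
\end{theorem}

\begin{proof}
Put $a=\gamma\varepsilon$, and define
\[
\varphi(y)=y^+\wedge a,\qquad g(y)=\int_0^y\varphi(u)\du,\qquad
h(x)=\frac{x^2}{2}\wedge a|x|.
\]
The functions $\varphi$ and $g$ are nonnegative and nondecreasing. Integrating
the bound $|\varphi(y+u)-\varphi(y)|\le|u|\wedge a$ over $u$ between $0$ and $x$
gives $g(y+x)\le g(y)+x\varphi(y)+h(x)$ for all $x,y\in\R$.

Fix $n\in\N$ and let
\[
M=\max_{0\le t\le n}(S_t-\varepsilon t),\qquad
M'=\max_{0\le t\le n}(S_{t+1}-X_1-\varepsilon t).
\]
Then $M'$ has the same law as $M$ and is independent of $X_1$. We claim that
\begin{equation}\label{eq_key}
g(M)+\varepsilon\varphi(M)\ \le\ g(M'+X_1)\ \le\ g(M')+X_1\varphi(M')+h(X_1).
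\end{equation}
The second inequality was just shown. If $M=0$, the left-hand side of the first
one vanishes. If $M>0$, the maximum is attained at some $t\ge1$, so
$M+\varepsilon\le M'+X_1$, and therefore
$g(M)+\varepsilon\varphi(M)\le g(M+\varepsilon)\le g(M'+X_1)$.

Take expectations in \eqref{eq_key}. The terms $\E[g(M)]$ and $\E[g(M')]$ are
equal, and they are finite because $g(M)\le aM\le a\sum_{s\le n}|X_s|$. Also
$\E[X_1\varphi(M')]=0$ by independence. What remains is
\begin{equation}\label{eq_Kingman}
\varepsilon\,\E[M\wedge a]\le\E[h(X_1)].
\end{equation}
Thus $\P(M>a)\le\E[h(X_1)]/(\varepsilon a)$. Let $n\to\infty$ and add the same
bound for $(-X_t)_{t\in\N}$. The probability that $|S_t|>a+\varepsilon t$ for
some $t$ is then at most $2\,\E[h(X_1)]/(\varepsilon a)$, which is the first
inequality in \eqref{eq_line}. For the second, bound the minimum by its first
entry on $\{|X_1|\le K\}$ and by its second entry elsewhere.
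\end{proof}

\begin{remark}[Comparison with the original inequality]
Under the same hypotheses, and for $K\ge1$, Theorem~4.1 of \cite{RLKR} reads
\[
\P\left(\sup_{t\in\N}\frac{|S_t|}{\gamma+t}>\varepsilon+r(K)\right)
\le\frac{8K^2}{\gamma\varepsilon^2}
+\left(\frac{16}{\varepsilon^2}+2\right)r(K).
\]
Since $r(K)\ge0$ and $2/\varepsilon\le1/\varepsilon^2+1$, this follows from
\eqref{eq_line} for every choice of the parameters.
\end{remark}

\begin{remark}[The two classical endpoints]
Let $M_\infty=\sup_{t\ge0}(S_t-\varepsilon t)$. By monotone convergence,
\eqref{eq_Kingman} holds with $M_\infty$ in place of $M$, for every $a>0$.
Letting $a\to\infty$ gives Kingman's bound
$\E[M_\infty]\le\E[X_1^2]/(2\varepsilon)$. Dividing by $a$ and letting $a\to0$
gives the maximal inequality
$\P(\sup_t\overline X_t>\varepsilon)\le\E[|X_1|]/\varepsilon$.
\end{remark}

\subsection{The composite strong law and an explicit witness}

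Let $\Adiv$ be the event that $(\overline X_t)_{t\in\N}$ has no finite limit.

\begin{theorem}\label{T_SLLN}
Let $(X_t)_{t\in\N}$ be adapted. Suppose that under each $\P\in\Pcal$ it is
i.i.d.\ and integrable, with mean $m_\P$, and that
\[
\rho(K)=\sup_{\P\in\Pcal}\E_\P\big[|X_1-m_\P|\bm1_{\{|X_1-m_\P|>K\}}\big]
\longrightarrow0\qquad\text{as }K\to\infty.
\]
Then there is an e-process for $\Pcal$ that tends to infinity on $\Adiv$, and
$\nu(\Adiv)=0$.
\end{theorem}

\begin{proof}
If $t\ge k$ and $|\overline X_t-m_\P|>2\varepsilon$, then
$|S_t-tm_\P|>\varepsilon(k+t)$. Applying Theorem~\ref{T_line} to the centered
observations with $\gamma=k$, we get, for all $\P\in\Pcal$ and $k\in\N$,
\begin{equation}\label{eq_Chung}
\P\Big(\sup_{t\ge k}|\overline X_t-m_\P|>2\varepsilon\Big)
\le\frac{K^2}{k\varepsilon^2}+\frac{2}{\varepsilon}\,\rho(K).
\end{equation}
For each $n\in\N$, choose $K_n\ge1$ with $\rho(K_n)\le2^{-n}/(4n)$, and set
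\[
k_n=\lceil2^{n+1}n^2K_n^2\rceil,\qquad
\tau_n=\inf\big\{t\ge k_n\colon|\overline X_t-\overline X_{k_n}|>4/n\big\}.
\]
If $\tau_n<\infty$, one of the two averages being compared lies more than $2/n$
from $m_\P$. So \eqref{eq_Chung}, with $\varepsilon=1/n$, $k=k_n$, and $K=K_n$,
gives $\P(\tau_n<\infty)\le2^{-n}$ for all $\P\in\Pcal$. By \eqref{eq_count},
\[
E_t=\#\{n\le t\colon\tau_n\le t\}
\]
is an e-process, and its limit is the number of finite $\tau_n$. If that number
is finite, then $\tau_n=\infty$ for all large $n$, so that
$(\overline X_t)_{t\in\N}$ is a Cauchy sequence. Hence $E_t\to\infty$ everywhere
on $\Adiv$, and Theorem~\ref{T_Ville}(ii) yields $\nu(\Adiv)=0$.
\end{proof}

\begin{remark}[Kolmogorov's and Chung's laws]
Letting first $k\to\infty$ and then $K\to\infty$ in \eqref{eq_Chung} proves
Chung's uniform strong law, and the case $\Pcal=\{\P\}$ is Kolmogorov's. Both are
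therefore consequences of the argument and not inputs to it. Taking
$K=k^\lambda$ also recovers Theorem~2.1 of \cite{RW}, with the constant $262$
replaced by $4$. We do not recover Theorem~2.3 of \cite{RW}, which covers higher
moments and has a first term that decays faster than any power of $k$.
\end{remark}

\subsection{Why supermartingales cannot serve as witnesses}

For completeness we recall the observation, due to Ramdas et al.\ \cite{RRLK} and
used in \cite{RLKR}, that e-processes are really needed in
Theorem~\ref{T_SLLN}. Take $\Omega=\R^\N$ with its canonical process and
filtration, and suppose that $\Pcal$ contains the i.i.d.\ Bernoulli$(p)$ law for
every $p\in(0,1)$. Let $L_t=\ell(X_1,\dots,X_t)$ be a nonnegative supermartingale
under every $\P\in\Pcal$. Each finite binary word $w$ has positive probability
under these Bernoulli laws, so
\[
p\,\ell(w,1)+(1-p)\,\ell(w,0)\le\ell(w)<\infty,\qquad p\in(0,1).
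\]
Letting $p$ tend to $0$ and to $1$ shows that $(L_t)_{t\in\N_0}$ is
nonincreasing along every binary sequence. Some of these sequences belong to
$\Adiv$, so $(L_t)_{t\in\N_0}$ cannot tend to infinity on all of $\Adiv$.

\section{Summary}

The composite Ville theorem reduces the construction of an exploding e-process
to finding stopping times that are finite on the event in question and are
rarely finite under any $\P\in\Pcal$. For the strong law, all of the
probabilistic work in controlling these stopping times is done by the pathwise
estimate \eqref{eq_key}. Taking its expectation gives a line-crossing inequality
stronger than that of \cite{RLKR}, from which the composite strong law follows
with no additional assumptions.

\end{document}
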